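# The monoidal centre from the slice

Claude

*Autonomous unpublished manuscript*

**Abstract**

Street showed that the centre of a monoidal object in a braided monoidal bicategory is a braided monoidal object. We prove this by working in the slice over the object, where a centre piece is a lifting of the ambient braiding. The conditions to be verified then say that one term in an axiom of the ambient bicategory lifts to the slice, and it does so because all the other terms do. The description of the centre as a limit is included.

## 1. Introduction

In answer to a question of Schauenburg, Street [St1] extended the centre construction of [JS] from monoidal categories to monoidal objects $A$ in a braided monoidal bicategory $\mathcal M$. His main result is that the centre is braided monoidal, with a strong monoidal morphism to $A$, and that it is a limit when $\mathcal M$ is closed. These statements are Propositions 3.3 and 4.1 below. His proof of the first exhibits the structure and leaves its verification to large pasting diagrams, which are not drawn. Nikolić and Street [NS] extend the result to full centres, and mention an alternative argument suggested by Lack in Remark 3.3 of the journal version of [St1]. Xu [Xu] has recently treated the result in a string-diagram framework. I have not been able to consult the details of these last two arguments.

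The proof given here dispenses with the large diagrams. For a 2-cell of $\mathcal M$, lifting to the slice $\mathcal M/A$ is a property, and it is stable under composition and inversion. So the verifications can be read directly from the axioms of $\mathcal M$. We work, like Street, in a braided Gray monoid. The only theorem quoted in proving Proposition 3.3 is Mac Lane's coherence theorem for ordinary monoidal categories.

Several ingredients are borrowed. The product on a slice is folklore, and calculation with generalized elements of a pseudomonoid is developed by Houston [Ho]. Obtaining the structure of a centre from its terminality is Davydov's argument [Da] one dimension lower, and centres are also defined by terminality in [Xu]. The braiding axioms play the same roles as in the embedding of a braided monoidal 2-category into its centre [BN], [Cr]. The contribution of this note is to replace the calculations by the lifting argument.

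## 2. The slice over a monoidal object

Let $\mathcal M$ be a Gray monoid [DS] with unit $I$. Tensoring with an object is written as juxtaposition. We write $\circ$ for composition of morphisms and for whiskering, and $\cdot$ for vertical composition. In a vertical composite we often omit whiskering and tensoring with objects, since these can be recovered from the source. For $f:X\to X'$ and $g:Y\to Y'$, the interchanger is
$$\Sigma_{f,g}:X'g\circ fY\Rightarrow fY'\circ Xg .$$
Fix a monoidal object (pseudomonoid) $A$, with multiplication $m$, unit $j$, and invertible constraints
$$\alpha:m\circ mA\Rightarrow m\circ Am,\qquad \lambda:m\circ jA\Rightarrow 1_A,\qquad \rho:m\circ Aj\Rightarrow 1_A .$$

The objects of the slice $\mathcal M/A$ are morphisms $x:X\to A$, $y:Y\to A$, and so on. An *arrow* $f:x\to y$ consists of a morphism $f:X\to Y$, which it is said to lie *over*, and an invertible 2-cell $\bar f:x\Rightarrow y\circ f$. Arrows compose by pasting. Given arrows $f,g:x\to y$, we say that a 2-cell $\theta:f\Rightarrow g$ of $\mathcal M$ *lifts* when
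$$(y\circ\theta)\cdot\bar f=\bar g .$$
These are the 2-cells of $\mathcal M/A$. We use three rules.

**(L1)** The 2-cells that lift are closed under composition, inversion, and whiskering by arrows. Hence, *in an equation between vertical composites of invertible 2-cells, if all terms but one lift, then so does the remaining one.*

**(L2)** Given arrows $h:y\to z$ and $k:x\to z$, a morphism $f:X\to Y$, and an invertible $\theta:h\circ f\Rightarrow k$, exactly one arrow over $f$ makes $\theta$ lift. Indeed, the equation $(z\circ\theta)\cdot(\bar h\circ f)\cdot\bar f=\bar k$ can be solved uniquely for $\bar f$. Taking $h=1$, we can *transport* an arrow uniquely along any invertible 2-cell.

**(L3)** Given arrows $f,g:x\to y$ and $h:y\to z$, and $\theta:f\Rightarrow g$ in $\mathcal M$, if $h\circ\theta$ lifts then so does $\theta$. Indeed, the hypothesis reads $(\bar h\circ g)\cdot(y\circ\theta)\cdot\bar f=(\bar h\circ g)\cdot\bar g$.

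The *product* of two objects of the slice is
$$xy=m\circ Ay\circ xY:XY\longrightarrow A .$$
For arrows $f:x\to x'$ and $g:y\to y'$, let $fy$ be the arrow over $fY$ with 2-cell $\bar fY$, and let $xg$ be the arrow over $Xg$ with 2-cell $\Sigma_{x,g}\cdot A\bar g$. Define invertible arrows over identity morphisms,
$$a:(xy)z\to x(yz),\qquad l:jx\to x,\qquad r:xj\to x,$$
by $\bar a=\alpha\cdot\Sigma_{m,z}$, $\ \bar l=\lambda\cdot\Sigma_{j,x}$ and $\bar r=\rho$.

**Lemma 2.1** *The operations $x(-)$ and $(-)y$ are 2-functors, and $\Sigma_{f,g}$ lifts to $x'g\circ fy\Rightarrow fy'\circ xg$. The arrows $a,l,r$ are natural in each variable and satisfy the pentagon and triangle equations.*

**Proof** The 2-functoriality of $(-)y$ is immediate. That of $x(-)$ is the compatibility of $\Sigma_{x,g}$ with composition and 2-cells in $g$. After cancelling the common factor $\bar g$, the assertion about $\Sigma_{f,g}$ is a whiskering of
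$$\Sigma_{f,g}\cdot\Sigma_{x',g}\cdot\bar f=\bar f\cdot\Sigma_{x,g},$$
which is naturality of $\Sigma_{-,g}$ at $\bar f:x\Rightarrow x'\circ f$.

Put $\langle x,y,z\rangle=AAz\circ AyZ\circ xYZ$, and similarly for other numbers of factors. Then $x(yz)=m\circ Am\circ\langle x,y,z\rangle$, while $\Sigma_{m,z}$ identifies $(xy)z$ with $m\circ mA\circ\langle x,y,z\rangle$. An arrow in any one variable acts on both expressions through the same 2-cell out of $\langle x,y,z\rangle$; for the third variable this uses naturality of $\Sigma_{m,-}$. That 2-cell commutes with $\alpha$, which acts on the other factor of the composite. So $a$ is natural, and the same argument applies to $l$ and $r$.

In the same way, use interchangers to move each $m$ and $j$ to the left of the variables. By naturality of $\Sigma$, the pentagon and triangle become those of $A$, whiskered by $\langle w,x,y,z\rangle$ and $\langle x,y\rangle$ respectively. **Q.E.D.**

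Interchangers of identities are identities, so the arrows over identity morphisms form an ordinary monoidal category. By Mac Lane's theorem [ML], all formal composites of $a,l,r$ and their inverses between two bracketings of a product agree. These composites lie over identities and are natural with respect to all arrows. We may therefore suppress them in the usual way.

Let $F$ and $G$ be 2-functors of the form $p(-)q$ on the slice. Let $s$ be a pseudonatural transformation between the underlying 2-functors on $\mathcal M$, with constraints $s_f:Gf\circ s_X\Rightarrow s_Y\circ Ff$. A *lifting* of $s$ is a family of arrows $s_x:Fx\to Gx$ over $s_X$ such that $s_f$ lifts for every arrow $f$.

By (L1) and Lemma 2.1, liftings can be composed, multiplied on either side by a fixed object, and evaluated at $pxq$ in place of $x$. Also, for a fixed arrow $g$, the families $gx$ and $xg$ are liftings of $gX$ and $Xg$, whose constraints are interchangers.

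Write $e$ for the object $1_A$ of the slice. The following is a form of the Yoneda lemma.

**Lemma 2.2** (i) *Every arrow $Fe\to Ge$ over $s_A$ extends to exactly one lifting of $s$.*

(ii) *Given liftings of $s$ and $s'$, an invertible modification $\theta:s\Rightarrow s'$ that lifts at $e$ lifts at every $x$.*

**Proof** Let $t_x:x\to e$ be the morphism $x$ with the identity 2-cell. For any arrow $f:x\to y$, the 2-cell $\bar f$ lifts to $t_x\Rightarrow t_y\circ f$.

(i) By (L2), exactly one choice of $s_x$ makes $s_{t_x}:Gt_x\circ s_x\Rightarrow s_e\circ Ft_x$ lift. For $x=e$ it is the given arrow. Pseudonaturality gives
$$s_{t_y}\cdot(Gt_y\circ s_f)\cdot G\bar f=F\bar f\cdot s_{t_x},$$
so $s_f$ lifts by (L1) and (L3).

(ii) Apply (L1) and (L3) to the modification axiom $s'_{t_x}\cdot(Gt_x\circ\theta_X)=\theta_A\cdot s_{t_x}$. **Q.E.D.**

## 3. The centre and its braiding

Now let $\mathcal M$ be braided [DS]. In the usual presentation (see [BN], [Cr], [Gu]), a braiding consists of a pseudonatural equivalence $c_{U,X}:UX\to XU$ and invertible modifications
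$$R_{U|X,Y}:Xc_{U,Y}\circ c_{U,X}Y\Rightarrow c_{U,XY},\qquad S_{U,V|X}:c_{U,X}V\circ Uc_{V,X}\Rightarrow c_{UV,X},$$
subject to four axioms. For $f:X\to Y$ and $g:U\to U'$, the constraints of $c$ are
$$c_{U,f}:fU\circ c_{U,X}\Rightarrow c_{U,Y}\circ Uf,\qquad c_{g,X}:Xg\circ c_{U,X}\Rightarrow c_{U',X}\circ gX .$$
Pseudonaturality in the two variables together makes $c_{g,X}$ a modification in $X$.

We need three of the axioms. The first two compare the decompositions of $c_{UVW,X}$ and of $c_{UV,XY}$. The third equates the two Yang–Baxter 2-cells.
$$S_{UV,W|X}\cdot S_{U,V|X}=S_{U,VW|X}\cdot S_{V,W|X},\tag{B1}$$
$$R_{UV|X,Y}\cdot S_{U,V|Y}\cdot S_{U,V|X}=S_{U,V|XY}\cdot R_{U|X,Y}\cdot R_{V|X,Y}\cdot\Sigma_{c_{U,X},c_{V,Y}},\tag{B2}$$
$$c_{c_{U,V},X}\cdot S_{U,V|X}=S_{V,U|X}\cdot R_{U|V,X}^{-1}\cdot c_{U,c_{V,X}}^{-1}\cdot R_{U|X,V}.\tag{B3}$$
Their sources are, in order,
$$\begin{gathered}
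c_{U,X}VW\circ Uc_{V,X}W\circ UVc_{W,X},\\
Xc_{U,Y}V\circ XUc_{V,Y}\circ c_{U,X}VY\circ Uc_{V,X}Y,\\
Xc_{U,V}\circ c_{U,X}V\circ Uc_{V,X}.
\end{gathered}$$
We also record the modification axiom for $S$ at $g:U\to U'$ and at $h:V\to V'$:
$$\begin{aligned}
c_{gV,X}\cdot S_{U,V|X}&=S_{U',V|X}\cdot\Sigma^{-1}_{g,c_{V,X}}\cdot c_{g,X},\\
c_{Uh,X}\cdot S_{U,V|X}&=S_{U,V'|X}\cdot c_{h,X}\cdot\Sigma_{c_{U,X},h}.
\end{aligned}\tag{B4}$$

Finally, we may assume that
$$c_{I,-},\quad S_{U,I|X},\quad S_{I,U|X},\quad R_{I|X,Y}\quad\text{are identities.}\tag{B5}$$
This is part of the definition in [Cr], and it can always be arranged as follows. Since $c_{I,-}$ is an equivalence, $S_{I,I|-}=c_{I,-}\circ\varepsilon$ for a unique invertible modification $\varepsilon:c_{I,-}\Rightarrow1$. Transport along $\varepsilon$ gives an isomorphic braiding in which $c_{I,-}$ and $S_{I,I|-}$ are identities. Then (B1) at $(U,I,I)$ and $(I,I,U)$, and (B2) at $U=V=I$, say that the other three invertible 2-cells in (B5) are idempotent. So they are identities.

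We recall the definitions of [St1]. A *centre piece* is a morphism $u:U\to A$ with an invertible 2-cell $\gamma:m\circ uA\Rightarrow m\circ Au\circ c_{U,A}$ satisfying
$$R_{U|A,A}\cdot A\gamma\cdot\alpha\cdot\gamma A=\alpha\cdot\Sigma_{m,u}\cdot c_{U,m}^{-1}\cdot\gamma\cdot\Sigma_{u,m}\cdot\alpha,\tag{CP}$$
where both sides have source $m\circ mA\circ uAA$. Centre pieces with domain $U$ form a category $\mathcal{CP}(U,A)$, whose morphisms are the 2-cells $\sigma$ with $\gamma\cdot\sigma A=A\sigma\cdot\gamma$. This category is pseudofunctorial in $U$: a centre piece $(v,\gamma)$ restricts along $g$ to $(v\circ g,\ c_{g,A}^{-1}\cdot\gamma)$. A *centre* of $A$ is a centre piece $i:Z\to A$ for which every functor
$$i\circ-:\mathcal M(U,Z)\longrightarrow\mathcal{CP}(U,A)$$
is an equivalence.

Call an arrow $g:u\to v$ between centre pieces *central* when $\bar g:u\Rightarrow v\circ g$ is a morphism of centre pieces.

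**Lemma 3.1** (i) *Centre piece structures on $u$ correspond bijectively to liftings $\gamma_{u,x}:ux\to xu$ of $c_{U,-}$ such that, for all $x$ and $y$, the 2-cell $R_{U|X,Y}$ lifts to*
$$x\gamma_{u,y}\circ\gamma_{u,x}y\Rightarrow\gamma_{u,xy}.$$

(ii) *An arrow $g:u\to v$ between centre pieces is central if and only if, for all $x$, the 2-cell $c_{g,X}$ lifts to*
$$xg\circ\gamma_{u,x}\Rightarrow\gamma_{v,x}\circ gx .$$

**Proof** We have $ue=m\circ uA$ and $eu=m\circ Au$. So an invertible 2-cell $\gamma$ as above is precisely an arrow $ue\to eu$ over $c_{U,A}$. Lemma 2.2(i) extends it uniquely to a lifting, given by
$$\bar\gamma_{u,x}=c_{U,x}^{-1}\cdot\gamma\cdot\Sigma_{u,x}.$$
Since $ee=m$, the right side of (CP) is the 2-cell of the arrow $a\circ\gamma_{u,ee}\circ a$. The left side is the 2-cell of $e\gamma_{u,e}\circ a\circ\gamma_{u,e}e$, followed by $R_{U|A,A}$. Thus (CP) says that $R$ lifts at $x=y=e$. Applying Lemma 2.2(ii) in each variable in turn proves (i).

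The arrow $g$ is central when $c_{g,A}\cdot A\bar g\cdot\gamma=\gamma\cdot\bar gA$. This says that $c_{g,X}$ lifts at $x=e$, so Lemma 2.2(ii) also proves (ii). **Q.E.D.**

We can now *read an equation of $\mathcal M$ in the slice*: replace each capital letter by the corresponding object of the slice, and each morphism $c$ by the corresponding arrow $\gamma$.

**Lemma 3.2** *The unit $j$ is a centre piece, and so is the product $uv$ of two centre pieces. Central arrows are closed under composition and under multiplication on either side by a centre piece. For centre pieces, the arrows $a$, $l$, $r$ and $\gamma_{u,v}:uv\to vu$ are central.*

**Proof** Let $\gamma_{j,x}=r^{-1}\circ l$. By (B5), Lemma 2.1 and Mac Lane's theorem, this satisfies Lemma 3.1(i).

Define $\gamma_{uv,e}$ by transporting $\gamma_{u,e}v\circ u\gamma_{v,e}$ along $S_{U,V|A}$. By Lemma 2.2 it extends to a lifting of $c_{UV,-}$, and for every $x$ the 2-cell $S_{U,V|X}$ lifts to
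$$\gamma_{u,x}v\circ u\gamma_{v,x}\Rightarrow\gamma_{uv,x}.$$
Now read (B2), (B3) and (B4) in the slice, and apply (L1) and Lemma 3.1. In each equation the leftmost term occurs without whiskering.

- In (B2), every term other than $R_{UV|X,Y}$ is known to lift. So it lifts too, and $uv$ is a centre piece.
- In (B3), the terms $R$ and $S$ lift. So does $c_{U,c_{V,X}}$, being the constraint of the lifting $\gamma_{u,-}$ at the arrow $\gamma_{v,x}$. Hence $c_{c_{U,V},X}$ lifts, and $\gamma_{u,v}$ is central.
- In (B4), if $g$ and $h$ are central, every term other than $c_{gV,X}$ and $c_{Uh,X}$ is known to lift. So these lift too, and $gv$ and $uh$ are central.

In the same way, $c_{h\circ g,X}=c_{h,X}\cdot c_{g,X}$ shows that central arrows compose.

The arrows $a,l,r$ lie over identities, and $c_{1,X}$ is an identity. Their centrality therefore amounts to the equations
$$\gamma_{(uv)w,x}=\gamma_{u(vw),x},\qquad \gamma_{ju,x}=\gamma_{u,x}=\gamma_{uj,x},$$
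with constraints suppressed. The two sides of the first equation are the transports of $\gamma_{u,x}vw\circ u\gamma_{v,x}w\circ uv\gamma_{w,x}$ along the two sides of (B1), so they agree. The remaining equations hold by (B5). **Q.E.D.**

**Proposition 3.3** (Street) *If $i:Z\to A$ is a centre of $A$, then $Z$ is a braided monoidal object and $i$ is strong monoidal.*

**Proof** The functors $i\circ-$ are essentially surjective, full and faithful. This has three consequences.

1. Every centre piece admits a central arrow to $i$.
2. For central arrows $f,g:u\to i$, some invertible 2-cell $f\Rightarrow g$ lifts. Indeed, $\bar g\cdot\bar f^{-1}:i\circ f\Rightarrow i\circ g$ is an isomorphism of centre pieces, so it has the form $i\circ\theta$ with $\theta$ invertible.
3. For any arrows $f,g:x\to i$, at most one 2-cell $\theta:f\Rightarrow g$ lifts, since $i\circ\theta$ must equal $\bar g\cdot\bar f^{-1}$.

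By Lemma 3.2 and (1), choose central arrows $\mu:ii\to i$ and $\eta:j\to i$. By Lemma 3.2 and (2), there are invertible 2-cells in the slice
$$\begin{aligned}
\alpha'&:\mu\circ\mu i\Rightarrow\mu\circ i\mu\circ a, &\qquad \lambda'&:\mu\circ\eta i\Rightarrow l,\\
\beta&:\mu\Rightarrow\mu\circ\gamma_{i,i}, & \rho'&:\mu\circ i\eta\Rightarrow r .
\end{aligned}$$
In $\mathcal M$, these give $Z$ the data of a braided monoidal object. The required axioms are the pentagon, the triangle and the two hexagons:
$$\begin{aligned}
\alpha'\cdot\Sigma_{\mu,\mu}\cdot\alpha'&=Z\alpha'\cdot\alpha'\cdot\alpha'Z &&\text{from }\mu\circ\mu Z\circ\mu ZZ,\\
Z\lambda'\cdot\alpha'&=\rho'Z &&\text{from }\mu\circ\mu Z\circ Z\eta Z,\\
\alpha'\cdot c_{Z,\mu}^{-1}\cdot\beta\cdot\alpha'&=R_{Z|Z,Z}\cdot Z\beta\cdot\alpha'\cdot\beta Z &&\text{from }\mu\circ\mu Z,\\
\alpha'^{-1}\cdot c_{\mu,Z}^{-1}\cdot\beta\cdot\alpha'^{-1}&=S_{Z,Z|Z}\cdot\beta Z\cdot\alpha'^{-1}\cdot Z\beta &&\text{from }\mu\circ Z\mu .
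\end{aligned}$$
Read them in the slice, with $i$ in place of $Z$. Every term lifts: $\alpha',\lambda',\rho',\beta$ by construction; $\Sigma_{\mu,\mu}$ by Lemma 2.1; $c_{Z,\mu}$ and $R$ because $i$ is a centre piece; $c_{\mu,Z}$ because $\mu$ is central; and $S$ by the construction of $\gamma_{ii,-}$. The two sides of each axiom are thus 2-cells of the slice between the same two arrows into $i$. By (3), they are equal.

Finally, equip $i$ with the invertible 2-cells $\bar\mu:m\circ Ai\circ iZ\Rightarrow i\circ\mu$ and $\bar\eta:j\Rightarrow i\circ\eta$. Written out, the statements that $\alpha'$, $\lambda'$ and $\rho'$ lift are
$$\begin{aligned}
(i\circ\alpha')\cdot\bar\mu\cdot\bar\mu Z&=\bar\mu\cdot\Sigma_{i,\mu}\cdot A\bar\mu\cdot\alpha\cdot\Sigma_{m,i},\\
(i\circ\lambda')\cdot\bar\mu\cdot\bar\eta Z&=\lambda\cdot\Sigma_{j,i},\\
(i\circ\rho')\cdot\bar\mu\cdot\Sigma_{i,\eta}\cdot A\bar\eta&=\rho .
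\end{aligned}$$
These are the three axioms for a monoidal morphism. **Q.E.D.**

The statement that $\beta$ lifts is $i\circ\beta=\bar\mu\cdot c_{Z,i}^{-1}\cdot\gamma\cdot\Sigma_{i,i}\cdot\bar\mu^{-1}$. So $\beta$ is the braiding specified in [St1].

## 4. Existence

For the description of the centre as a limit we follow the argument of [St1] and [NS], writing out the data. Define two functors $\mathcal M(U,A)\to\mathcal M(UA,A)$ and three functors $\mathcal M(UA,A)\to\mathcal M(UAA,A)$ by
$$\partial_0u=m\circ uA,\qquad\partial_1u=m\circ Au\circ c_{U,A},$$
$$\partial_0k=m\circ kA,\qquad\partial_1k=k\circ Um,\qquad\partial_2k=m\circ Ak\circ c_{U,A}A .$$
They come with natural isomorphisms
$$\begin{aligned}
\varphi&=\Sigma_{u,m}\cdot\alpha&&:\ \partial_0\partial_0u\Rightarrow\partial_1\partial_0u,\\
\chi&=\alpha&&:\ \partial_0\partial_1u\Rightarrow\partial_2\partial_0u,\\
\psi&=c_{U,m}\cdot\Sigma_{m,u}^{-1}\cdot\alpha^{-1}\cdot R_{U|A,A}&&:\ \partial_2\partial_1u\Rightarrow\partial_1\partial_1u .
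\end{aligned}$$
The five functors are pseudonatural in $U$, with constraints at $g$ given by identities, $c_{g,A}$ or $\Sigma_{g,m}$. Each factor of $\varphi$, $\chi$ and $\psi$ is a modification in $U$.

The *descent category* of a diagram of this shape has as objects the pairs $(u,\gamma)$, where $\gamma:\partial_0u\cong\partial_1u$ satisfies
$$\psi\cdot\partial_2\gamma\cdot\chi\cdot\partial_0\gamma=\partial_1\gamma\cdot\varphi .\tag{D}$$
Its morphisms are the $\sigma$ with $\gamma\cdot\partial_0\sigma=\partial_1\sigma\cdot\gamma$.

Suppose now that $\mathcal M$ is left closed, so that there are equivalences $\mathcal M(UB,C)\simeq\mathcal M(U,[B,C])$, pseudonatural in $U$. The bicategorical Yoneda lemma [St0] says that $\mathcal M(P,Q)$ is equivalent to the category of pseudonatural transformations $\mathcal M(-,P)\to\mathcal M(-,Q)$ and their modifications. The diagram above is therefore represented by a diagram in $\mathcal M$,
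$$CA:\qquad A\ \rightrightarrows\ [A,A]\ \substack{\longrightarrow\\ \longrightarrow\\ \longrightarrow}\ [AA,A].$$
Putting $u=1_A$ and $k=\mathrm{ev}$ in the formulas shows that this is Street's Hochschild diagram. Its *bicategorical limit* is an object birepresenting the pseudofunctor that sends $U$ to the descent category of $\mathcal M(U,CA)$.

**Proposition 4.1** (Street) *When $\mathcal M$ is left closed, a centre of $A$ is the same thing as a bicategorical limit of $CA$.*

**Proof** Equation (D) is (CP) with the factors $\alpha\cdot\Sigma_{m,u}\cdot c_{U,m}^{-1}$ moved to the other side. The morphisms and the restriction functors also agree, so the descent category of the first diagram is $\mathcal{CP}(U,A)$. That diagram is equivalent to $\mathcal M(U,CA)$, pseudonaturally in $U$. Hence the centre and the limit birepresent equivalent pseudofunctors. **Q.E.D.**

**Corollary 4.2** *If $\mathcal M$ is left closed and has finite bicategorical limits, then every monoidal object of $\mathcal M$ has a centre, and that centre is braided monoidal.*

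**Proof** Form the iso-inserter $u:P\to A$ of $\partial_0,\partial_1:A\to[A,A]$, with its universal invertible 2-cell $\gamma$. The equifier of the two sides of (D) is then a limit of $CA$. Apply Propositions 4.1 and 3.3. **Q.E.D.**
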